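\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\disk}{Disk}
\DeclareMathOperator{\cyl}{Cyl}
\DeclareMathOperator{\diag}{Diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\bf\LARGE Wormholes and factorization along the ramp}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Saad, Shenker and Yao described factorization in approximate $\alpha$ states of JT gravity by an effective model of disks, cylinders and ``broken cylinders.'' Their estimate of its range of validity relied on a conjecture about nonperturbative effects, and it traded precision against time.

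We determine this range for correlation functions in the $L\times L$ matrix integral that models an energy window, where $L\sim e^S$. Suppose the partition function is fixed at times up to $T$ with width $\Delta\geq e^{-AS}$, for any constant $A$. We prove that the effective model gives correlators at times of order $T$ with error $O(T/T_{plateau})$, averaged over states. The error is relative to the fluctuations that remain in the state, even when these are exponentially small. We also prove that the model makes order one errors before any fixed fraction of the plateau time, so the range $T\ll T_{plateau}$ is optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Wormholes correlate the partition functions of decoupled boundaries. When the bulk theory is dual to an ensemble, as JT gravity is \cite{SSS}, the correlation disappears in an $\alpha$ state of the closed universes \cite{Coleman,GS,MM}. The wormhole is still present in such a state, so other contributions must cancel it.

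Saad, Shenker and Yao (SSY) \cite{SSY} gave a simple account of this cancellation. Each boundary ends on a disk, on a cylinder leading to another boundary, or on a broken cylinder with a random boundary condition $\Psi$. An exclusion rule subtracts the diagonal part of each pair of broken cylinders. They derived this description by dropping all other topologies. They then argued that the truncation is justified in \emph{approximate} $\alpha$ states, in which the microcanonical partition function $Y(T)$ is fixed at $n_{max}$ times with a small width $\Delta$.

This last step connects the effective description to JT gravity, and it was left conjectural. Such a state contains exponentially many closed universes, so the suppression of each individual topology does not settle the matter. Assuming a conjecture about high moments of $Y$, SSY found a variance $\lesssim e^{-2cS}$ for $T\lesssim e^{(1-c-\epsilon)S}$, with $c<2/3$. Their argument requires $n_{max}\ll e^S$ and $\Delta\gg e^{-S}$. They did not expect the time range to be optimal, but they did expect the approximation to fail by $\Delta\sim e^{-S}$.

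In this paper we settle the question for correlation functions, in the finite matrix integral that SSY use to model an energy window. The description holds for all $T\ll T_{plateau}$, however slowly the ratio goes to zero. Both $n_{max}$ and $1/\Delta$ may be arbitrary powers of $e^S$. The description fails at a finite fraction of $T_{plateau}$.

There has been much other work on factorization in these models. One can fix eigenvalues with eigenbranes \cite{BMV}, deform the matrix potential \cite{BK}, or add correlated branes that cancel the wormholes \cite{BIK1,BIK2}. Half-wormholes \cite{SSSY} have been studied in matrix models and non-Gaussian ensembles \cite{Mukh,PTY}, and $\alpha$ states have been constructed for the SYK model \cite{BSSV}. To our knowledge these works do not bound the error of the disk-and-cylinder approximation in the states of SSY.

The closest rigorous result we know of is due to Johansson and Lambert \cite{JL}. They showed that the first $T$ traces of an $L\times L$ Haar unitary are jointly Gaussian in total variation for $T$ almost up to $L^{1/2}$, and in Wasserstein distance for $T\ll L^{2/3}$. See \cite{LLW,AHMP} for related bounds in Hermitian models. These results compare joint distributions. We compare a few observables at a time, conditioned on all the fixed ones. This is the quantity that enters a correlator, and it can be controlled for much longer.

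\subsection{Summary of the paper}

In Section \ref{sec:model}, \textbf{The disk-and-cylinder approximation}, we define the states and the effective description, state our two theorems, and draw the consequences for factorization.

In Section \ref{sec:errors}, \textbf{Errors in the disk-and-cylinder approximation}, we prove the error bound. The main steps are these:
\begin{itemize}
\item Wick's rule in an approximate $\alpha$ state follows from integrating by parts along a motion of the eigenvalues that leaves the state unchanged.
\item The change of variables behind the loop equation is a first approximation to this motion. Its error can be computed with free fermions.
\item We correct the motion so that it preserves the fixed data to all orders in $1/L$. The correction is a nonlinear function of the spectrum. It is small because it is quasi-local, even when the spectrum has gaps wider than $1/T$.
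\end{itemize}

In Section \ref{sec:fail}, \textbf{Breakdown before the plateau}, we use positivity of the density of states to show that the time range cannot be extended. The \textbf{Discussion} lists limitations and open questions. Three technical lemmas are proved in the appendices.

\section{The disk-and-cylinder approximation}\label{sec:model}

\subsection{Review of the matrix integral}

Following Section 5.3.1 of \cite{SSY}, we model an energy window by $L$ eigenvalues with probability density
\be\label{model}
\Omega^2\propto\prod_{i<j}(E_i-E_j)^2\,e^{-L\sum_iV(E_i)}.
\ee
This is the No-Boundary ensemble. We take $V$ to be real analytic, strictly convex and confining, and choose units in which the limiting density $L\varrho(E)$ is supported on $[-1,1]$. In the interior, $\varrho$ is smooth and positive, and $2\,{\rm p.v.}\!\int\varrho(y)\,dy/(x-y)=V'(x)$. The plateau time $2\pi L\varrho(E)$ is of order $L$.

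For a test function $f$ define
\be
Z(f)=\sum_if(E_i),\qquad \disk(f)=L\int f\varrho,\qquad X(f)=Z(f)-\disk(f).
\ee
If $f(\cos\theta)=\sum_kf_k\cos k\theta$, the genus zero connected correlator is
\be\label{cyldef}
\cyl(f,g)=\frac14\sum_{k\geq1}kf_kg_k
=\frac1{2\pi^2}\iint f'(x)g'(y)\log\frac{1-xy+\sqrt{(1-x^2)(1-y^2)}}{|x-y|}\,dx\,dy .
\ee
Fix a compact interval $J\subset(-1,1)$. For functions supported in $J$, the first expression shows that $\cyl(f,f)$ is comparable to the squared Sobolev norm $\|f\|^2_{H^{1/2}}$. The second shows that
\be\label{cylramp}
\cyl(f,g)=\frac1{4\pi^2}\int|s|\,\overline{\hat f(s)}\,\hat g(s)\,ds+\jb{f,\Theta g},
\ee
where $\hat f(s)=\int fe^{-isE}dE$ and $\Theta$ has a smooth, symmetric, compactly supported kernel. The first term is the ramp. We use \eqref{cylramp} to extend $\cyl$ to a bounded Hermitian form on $H^{1/2}(\R)$.

The function $\Omega$ is a Slater determinant of $L$ orthonormal functions $\psi_0,\dots,\psi_{L-1}$. Let $K$ be the projector onto their span, and let $e(x)=K(x,x)-L\varrho(x)$. We need the following known facts.
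\begin{itemize}
\item In the Christoffel--Darboux formula
\be\label{CD}
K(x,y)=a_L\frac{\psi_L(x)\psi_{L-1}(y)-\psi_{L-1}(x)\psi_L(y)}{x-y},
\ee
the coefficient $a_L$ is bounded, and the normalized functions $\psi_L,\psi_{L-1}$ are uniformly bounded on $J$ \cite{DKMVZ}.
\item For $|x|<1-CL^{-2/3}$, Theorem 1.5(i) of \cite{KSSV} gives
\be\label{friedel}
e(x)=-\frac{\cos\big(2\pi L\int_x^1\varrho\big)}{2\pi(1-x^2)}+O\big(L^{-1}(1-|x|)^{-5/2}\big).
\ee
Since $\int e=0$ and $e\geq-L\varrho$, it follows that $\int_\R|e|\leq C\log L$.
\item For bounded real $f$, Theorem 3.1 of \cite{BD} bounds the probability that $|Z(f)-\E Z(f)|\geq z$ by $2\exp[-c\min(z^2/\Var Z(f),\,z/\|f\|_{L^\infty})]$, with $c$ universal.
\end{itemize}

We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable. Recall that $\Var Z(f)=\frac12\iint(f(x)-f(y))^2K(x,y)^2$, which is at most $L\|f\|^2_{L^\infty}$. For $f$ supported in a fixed compact subset of the interior of $J$, the facts above give
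\begin{gather}
\|X(f)\|_2\leq C\|f\|_{H^{1/2}},\qquad
\|X(f)\|_p\leq C_p\big(\|f\|_{H^{1/2}}+\|f\|_{L^\infty}\big),\label{moments}\\
|\E X(f)|\leq CL^{-1}\big(\|f\|_{L^1}+\|f'\|_{L^1}\big).\label{mean}
\end{gather}
The last bound comes from one integration by parts against \eqref{friedel}.

\subsection{Approximate $\alpha$ states}

The microcanonical partition function is $Y(T)=Z(\chi(E)e^{-iTE})$. We take the window $\chi\geq0$ to be smooth and nonzero, with support an interval $I$ in the interior of $J$. We assume that
\be\label{window}
|\chi^{(k)}|\leq C_{k,\gamma}\,\chi^{1-\gamma}\qquad\text{for all }k\text{ and all }0<\gamma<1.
\ee
A rescaled copy of the bump $\exp[-1/(1-E^2)]$ is an example. SSY use a Gaussian window and neglect its overlap with the spectral edge. Compact support removes that overlap.

Fix constants $A>0$ and $0<\delta<1$. Choose any $n_{max}\leq L^A$ times $T_n\in[0,T_{max}]$ and any width $L^{-A}\leq\Delta\leq1$. Let $f_\alpha$ run over the functions $\chi\cos T_nE$ and $\chi\sin T_nE$. The approximate $\alpha$ states of \cite{SSY} are
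\be\label{state}
|y\rangle=\prod_\alpha\exp\Big[-\frac{(\hat Z(f_\alpha)-y_\alpha)^2}{4\Delta^2}\Big]\,|NB\rangle .
\ee
Normalized expectation values are denoted by $\jb{\cdots}_y$. To make ``typical state'' precise, we weight $y$ by the squared norm of \eqref{state} and call this average $\E_y$. With this weight the states average back to the No-Boundary ensemble. Equivalently,
\be\label{noise}
y_\alpha=Z(f_\alpha)+\Delta\,\xi_\alpha ,
\ee
where the $\xi_\alpha$ are independent standard Gaussians, and $\jb{\cdots}_y$ is the conditional expectation given $y$.

\subsection{The effective description and its range of validity}

If only disks and cylinders are kept, the $Z(f)$ are Gaussian and correlators in \eqref{state} are elementary. Define
\be
\mathsf C_{\alpha\beta}=\cyl(f_\alpha,f_\beta)+\Delta^2\delta_{\alpha\beta},\qquad
\Psi=\sum_{\alpha,\beta}f_\alpha\,\mathsf C^{-1}_{\alpha\beta}\,\big(y_\beta-\disk(f_\beta)\big).
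\ee
The one-point function is a disk plus a broken cylinder,
\be
Z^{(\Psi)}(g)=\disk(g)+\cyl(g,\Psi).
\ee
The connected two-point function is a cylinder minus the excluded diagonal term,
\be\label{Sigma}
\Sigma(g,g')=\cyl(g,g')-\diag(g,g'),\qquad
\diag(g,g')=\sum_{\alpha,\beta}\cyl(g,f_\alpha)\,\mathsf C^{-1}_{\alpha\beta}\cyl(f_\beta,g').
\ee
Here $\diag$ is the Gaussian average of a pair of broken cylinders. Higher correlators follow from Wick's rule. These are the rules of \cite{SSY}, written for a state that fixes only part of the data. When all of it is fixed, $\diag=\cyl$ and correlators factorize.

We test these rules on \emph{probes}. A probe at time $t$ is a function
\be
g(E)=\chi(E)\cos(tE+\theta),\qquad \max(L^\delta,\delta T_{max})\leq t\leq L .
\ee
So $Z(g)$ is a real component of $Y(t)$. The time $t$ may be one of the $T_n$, lie between them, or lie beyond $T_{max}$. Throughout, $L$ is sufficiently large.

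\begin{theorem}\label{thm:main}
Let $g_1,\dots,g_r$ be probes, let $t$ be the latest of their times, and let $\sigma_j^2=\Sigma(g_j,g_j)$. In the full matrix integral,
\be\label{main}
\boxed{\;\E_y\bigg|\Big\langle\prod_{j=1}^r\big(Z(g_j)-Z^{(\Psi)}(g_j)\big)\Big\rangle_y-\sum_{\rm pairings}\ \prod_{\{i,j\}}\Sigma(g_i,g_j)\bigg|\leq C\,\frac tL\,\prod_{j=1}^r\sigma_j\;}
\ee
where the sum over pairings is zero for odd $r$. The constant depends only on $V,\chi,A,\delta$ and $r$.
\end{theorem}

By Markov's inequality, the relative error is at most $Ct/(\varepsilon L)$ outside a set of states of weight $\varepsilon$.

The bound involves the \emph{residual} widths $\sigma_j$. The two terms in \eqref{Sigma} can each be of order $t$ while their difference is of order $L^{-2A}$, and the theorem says that the difference is still correct. This is a real test of the approximation. In the Marolf--Maxfield model the analogous statement fails once $\Delta$ drops below the spacing $e^{-S_0}$ of the eigenvalues of $\hat Z$, which is the breakdown found in \cite{SSY}. Theorem \ref{thm:main} shows that the matrix integral has no such threshold at any power of $e^{-S}$.

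The restriction on time, in contrast, cannot be removed.

\begin{theorem}\label{thm:fail}
For every $0<\tau\leq1$ there are $c>0$ and $r_0$ with the following property. For all large $L$ and all $\Delta\in[L^{-A},1]$ there is an integer $n\in[cL,\tau L]$ such that, in the states fixing the times $0,1,\dots,n-1$, the left side of \eqref{main} is at least $c\prod_j\sigma_j$ for some $r\leq r_0$ probes at time $n$.
\end{theorem}

\subsection{Factorization}\label{sec:fact}

It remains to see when the residual fluctuations are small. It is enough to fix the integer times $0,1,\dots,T_{max}$, with $T_{max}\geq L^\delta$.

This is the sampling theorem. Let $\chi_0$ be a smooth cutoff supported in $J$ and equal to one on $I$. Expanding $\chi_0e^{-itE}$ in a Fourier series of period $2\pi$ gives
\be
Y(t)=\frac1{2\pi}\sum_{n\in\mathbb Z}\hat\chi_0(t-n)\,Y(n),\qquad Y(-n)=\overline{Y(n)}.
\ee
For $0\leq t\leq(1-\delta)T_{max}$, the terms with $|n|>T_{max}$ are smaller than any power of $L$. Replacing the other $Y(n)$ by the data \eqref{noise} introduces a Gaussian error of variance $O(\Delta^2)$. Since conditional expectation contracts $L^p$,
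\be\label{factor}
\E_y\big\langle|Y(t)-\jb{Y(t)}_y|^p\big\rangle_y\leq C_p\Delta^p,\qquad 0\leq t\leq(1-\delta)T_{max}.
\ee
The same argument in the Gaussian theory gives $\sigma_j\leq C\Delta$.

So precision need not be traded against time. For example, take $T_{max}\approx L/\log\log L$ and $\Delta=L^{-100}$. The variance is $O(L^{-200})$ throughout the range \eqref{factor}. For probes at times of order $T_{max}$, the exclusion rule computes the residual correlators with relative error $O(1/\log\log L)$.

\section{Errors in the disk-and-cylinder approximation}\label{sec:errors}

We call a quantity \emph{negligible} if it is $O(L^{-k})$ for every $k$, uniformly in the state parameters and the probes. A function \emph{lives in} a set of frequencies if the part of its Fourier transform outside that set has negligible $H^k$ norm for every $k$. We fix smooth cutoffs $\chi_0,\chi_1,\chi_2$ with values in $[0,1]$, supported in the interior of $J$. In the list $\chi,\chi_0,\chi_1,\chi_2$, each cutoff equals one near the support of the preceding function.

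\subsection{Wick's rule from integration by parts}

Given a probe $g$, we subtract the part that the state predicts. Set
\be
c_\alpha=\sum_\beta\mathsf C^{-1}_{\alpha\beta}\cyl(f_\beta,g),\qquad u=g-\sum_\alpha c_\alpha f_\alpha,\qquad \zeta=Z(g)-Z^{(\Psi)}(g).
\ee
The definitions give
\begin{gather}
\zeta=X(u)-\Delta\,c\cdot\xi,\qquad \cyl(u,f_\alpha)=\Delta^2c_\alpha,\label{regress}\\
\cyl(u,g')=\Sigma(g,g'),\qquad \sigma^2\equiv\Sigma(g,g)=\cyl(u,u)+\Delta^2|c|^2.\label{regress2}
\end{gather}
Since $\sigma^2\leq\cyl(g,g)\leq CL$, the vector $c$ is bounded by a power of $L$. The triangle inequality applied to $g=u+c\cdot f$ bounds $\cyl(g,g)^{1/2}$ by $\sigma$ times a power of $L$. As $\cyl(g,g)$ is of order $t$, it follows that $L^{-B}\leq\sigma\leq L^B$ for a constant $B$. Negligible errors are therefore negligible relative to $\sigma$.

We need two ingredients. The first says that the subtraction introduces no early times. It is proved in Appendix \ref{app:early}.

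\begin{lemma}\label{lem:early}
For a probe at time $t$, the function $u$ lives in $|s|\geq t/2$.
\end{lemma}

Put $T=4\max(t,T_{max})\leq4t/\delta$. Then $u$ lives in $\delta T/8\leq|s|\leq T/2$. With \eqref{regress2}, this gives
\be\label{ubounds}
\|u\|_{H^k}\leq C_kT^{k-1/2}\sigma,\qquad \|u^{(k)}\|_{L^\infty}\leq C_kT^k\sigma\qquad(k\geq0).
\ee
In particular, \eqref{moments} implies
\be\label{zetamoments}
\|\zeta\|_p\leq C_p\sigma .
\ee

The second ingredient is a motion of the eigenvalues that shifts every mode up to frequency $T/4$ by the amount the cylinder prescribes.

\begin{proposition}\label{prop:ibp}
There is $c_0>0$ such that the following holds for $T\leq c_0L$. There are a smooth vector field $\cD$ on $\R^L$ and a function $R$ of the eigenvalues such that
\be\label{ibp}
\E[\cD F]=\E\big[(X(u)-R)F\big],\qquad \|R\|_2\leq C\,\frac TL\,\sigma ,
\ee
for all smooth $F$ that are bounded together with their gradient. Moreover, for every $f=\chi\cos(t'E+\theta')$ with $0\leq t'\leq T/4$,
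\be\label{shift}
\|\cD Z(f)-\cyl(u,f)\|_2\ \text{ is negligible.}
\ee
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $g=g_r$ be the latest probe. If $T>c_0L$, the claim follows from \eqref{zetamoments} and $|\Sigma(g_i,g_j)|\leq\sigma_i\sigma_j$.

Otherwise, \eqref{regress} and \eqref{shift} give $\cD Z(f_\alpha)=\Delta^2c_\alpha+\epsilon_\alpha$. Here $\epsilon_\alpha$ depends only on the eigenvalues and has negligible $L^2$ norm. Extend the motion to the variables $\xi$ by
\be
\cD'=\cD-\sum_\alpha\Big(\Delta c_\alpha+\frac{\epsilon_\alpha}\Delta\Big)\frac\partial{\partial\xi_\alpha}.
\ee
Then $\cD'y_\alpha=0$ exactly. Gaussian integration by parts and \eqref{ibp} give
\be
\E[\cD'F]=\E\big[(\zeta_r-R')F\big],\qquad R'=R+\Delta^{-1}\sum_\alpha\epsilon_\alpha\xi_\alpha .
\ee
The extra term in $R'$ is negligible, because $n_{max}$ and $1/\Delta$ are at most $L^A$.

Take $F=\beta(y)\prod_{j<r}\zeta_j$, where $\beta$ is smooth and compactly supported with $|\beta|\leq1$. Since $y$ does not move, $\cD'\zeta_j=\cD Z(g_j)$. By \eqref{shift} and \eqref{regress2}, this equals $\Sigma(g_r,g_j)$ up to a negligible error. We use Cauchy--Schwarz and \eqref{zetamoments}, and then take the supremum over $\beta$. The result is
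\be
\E_y\bigg|\Big\langle\prod_{j\leq r}\zeta_j\Big\rangle_y-\sum_{j<r}\Sigma(g_r,g_j)\Big\langle\prod_{k\neq j,r}\zeta_k\Big\rangle_y\bigg|\leq C\,\frac tL\prod_{j\leq r}\sigma_j .
\ee
This is the recursion for Wick's rule, and induction on $r$ gives \eqref{main}.
\end{proof}

This use of integration by parts is a conditional version of Stein's method \cite{Stein}. In the rest of the section we prove Proposition \ref{prop:ibp}. For $\cD=\sum_iW_i\partial_i$ write $\dv\cD=\Omega^{-2}\sum_i\partial_i(\Omega^2W_i)$. The identity in \eqref{ibp} then holds with
\be\label{Rdef}
R=\dv\cD+X(u).
\ee
We will take $\cD=\cD_0+\cD_1$.

\subsection{The loop equation}

The first term is the standard change of variables \cite{Johansson}. Define
\be
\hat\phi_0(s)=\frac{i\,{\rm sgn}(s)}{2\pi}\,\hat u(s),\qquad \phi=\chi_0\phi_0,\qquad w=\frac\phi{L\varrho},\qquad \cD_0=\sum_iw(E_i)\frac\partial{\partial E_i}.
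\ee
Away from $I$, $\phi_0(x)$ is a multiple of $\int u(y)\,dy/(x-y)$. This pairs $u$ with a smooth function, and $u$ lives at frequencies above $L^\delta/2$. So $\phi-\phi_0$ is negligible in every $H^k$. Hence $\phi$ obeys the bounds \eqref{ubounds}, and up to negligible errors
\be\label{phiprops}
\tilde u(x)\equiv2\,{\rm p.v.}\!\int\frac{\phi(y)\,dy}{x-y}=u(x),\qquad \int\phi f'=\cyl(u,f).
\ee
The first relation holds uniformly on $\R$. The second holds for $f$ as in \eqref{shift}, by \eqref{cylramp} and because $\Theta u$ is negligible.

Let $D(x,y)=(w(x)-w(y))/(x-y)$, with $D(x,x)=w'(x)$. The equation for $\varrho$ gives
\be\label{loop}
\dv\cD_0=\sum_{i,j}D(E_i,E_j)-LZ(V'w)=-X(\tilde u)+(X\otimes X)(D).
\ee
Write $X_0=Z-\E Z$ and $(De)(x)=\int D(x,y)e(y)\,dy$. Then
\be\label{split}
(X\otimes X)(D)=\mathcal B+2X_0(De)+{\rm const},\qquad \mathcal B=(X_0\otimes X_0)(D).
\ee

The variance of $\mathcal B$ can be computed exactly. We have $(\dv\cD_0)\Omega=\sum_i(2w(E_i)\partial_i+w'(E_i))\Omega$, which is a one-body operator acting on the Fermi sea. Linear statistics are also one-body operators. By \eqref{loop} and \eqref{split}, $\mathcal B\Omega$ therefore contains at most one particle-hole pair.

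We read off the amplitude for this pair from the two-body form of $\mathcal B$. The direct term cancels against the subtraction in $X_0$. What remains is the term $i=j$ and the exchange term, so the amplitude is the operator
\be
(1-K)\,\big(w'-2D\circ K\big)\,K .
\ee
Here $\circ$ is the pointwise product of kernels. Put $D^\circ(x,y)=D(x,y)-\frac12(w'(x)+w'(y))$. Since $(1-K)(w'-w'K-Kw')K=0$,
\be
\Var\mathcal B=4\big\|(1-K)(D^\circ\circ K)K\big\|_{HS}^2\leq4\iint D^\circ(x,y)^2K(x,y)^2\,dx\,dy .
\ee
At fixed $z=x-y$, $D^\circ$ is obtained from $w$ by a Fourier multiplier bounded by $C|s|\min(1,|sz|)$. On $J\times J$, \eqref{CD} gives $K^2\leq C/z^2$, and $\int\min(1,s^2z^2)\,dz/z^2=4|s|$. This region thus contributes at most $C\|w\|^2_{H^{3/2}}$. Elsewhere, $D^\circ$ vanishes unless one variable is in $\supp w$ and the other is outside $J$. By \eqref{CD} that region contributes at most $C\|w\|^2_{H^1}$. Hence
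\be
\Var\mathcal B\leq C\,(T/L)^2\sigma^2 .
\ee

For the linear term in \eqref{split}, write $e=\chi_2e+(1-\chi_2)e$. We have $|D|\leq\|w'\|_{L^\infty}$ and $|\partial_yD|\leq C\min(\|w''\|_{L^\infty},\|w'\|_{L^\infty}/|x-y|)$. So \eqref{mean} gives $|D(\chi_2e)|\leq CT\sigma L^{-2}\log L$ everywhere. The corresponding statistic has standard deviation at most $CT\sigma L^{-3/2}\log L$.

The other piece, $D((1-\chi_2)e)$, is $w$ times a function whose $C^1$ norm near $\supp w$ is $O(\log L)$. By \eqref{moments}, its statistic has standard deviation at most $C\sigma L^{-1}\log L$.

Finally, $\E\dv\cD_0=0$, and $|\E X(u)|\leq CT^{1/2}\sigma/L$ by \eqref{mean}. Altogether,
\be\label{R0}
\|\dv\cD_0+X(u)\|_2\leq C\,\frac TL\,\sigma .
\ee

\subsection{Holding the state fixed}

The field $\cD_0$ does not satisfy \eqref{shift}. The sum $\cD_0Z(f)=\sum_iw(E_i)f'(E_i)$ fluctuates around $\int\phi f'$, and the fluctuation can be far larger than $\Delta$. We now cancel it configuration by configuration.

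From here on we use the coordinate $x=TE$, and regard $\phi,\chi_1,\varrho$ as functions of $x$. There are of order $q=L/T$ eigenvalues per unit length. Define
\be
a=\frac{\chi_1}{q\varrho},\qquad d\mu=(1-\chi_1)\,dx+\sum_ia(x_i)\,\delta_{x_i},\qquad d\nu=d\mu-dx .
\ee
The measure $\mu$ is positive, $\nu$ has compact support, and $\int F\,d\nu=X(aF)$. The function $a$ and its derivatives are $O(1/q)$, and $\cD_0=\sum_i(a\phi)(x_i)\,\partial/\partial x_i$.

Let $\eta$ be a real even Schwartz function with $0\leq\hat\eta\leq1$, such that $\hat\eta=1$ on $[-1,1]$ and $\hat\eta=0$ outside $[-2,2]$. We also write $\eta$ for convolution with this function, and set $\eta_x=\eta(\cdot-x)$. On $L^2(\R)$ define
\be
\cA=1+\eta\,\nu\,\eta=(1-\eta^2)+\eta\,\mu\,\eta .
\ee
This operator is nonnegative, and $\cA-1$ is compact. If $\jb{\psi,\cA\psi}=0$, the entire function $\eta\psi$ vanishes outside $\supp\chi_1$. It then vanishes everywhere, which forces $\psi=0$. So $\cA$ is invertible for every configuration.

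The operator $\cA$ depends on $x_i$ only through $a(x_i)\eta_{x_i}\otimes\eta_{x_i}$, and $a$ has compact support. At fixed $L$, the inverse is therefore a smooth function of the eigenvalues, bounded with all its derivatives. This justifies the integrations by parts below.

Now set
\be\label{corrector}
G(x,y)=\jb{\eta_x,\cA^{-1}\eta_y},\qquad v(x)=-\int G(x,y)\phi(y)\,d\nu(y),\qquad \cD_1=\sum_i(av)(x_i)\frac\partial{\partial x_i}.
\ee
Suppose $F$ is a Schwartz function with $\hat F$ supported in $[-1,1]$. Then $\eta F=F$, so $\int F\,(\eta\psi)\,d\mu=\jb{F,\cA\psi}$ for all $\psi$. Taking $\psi=\cA^{-1}\eta(\phi\nu)$ gives the exact identity
\be\label{reproduce}
\int F\,(\phi+v)\,d\mu=\int F\phi\,dx .
\ee

\subsection{The size of the correction}

The operator $\cA$ is close to the identity in most places, but not uniformly. The largest gap in the window is of order $\sqrt{\log L}$ level spacings \cite{BAB}. If $q$ grows slowly, such a gap is much wider than the resolution, and it gives $\cA$ a very small eigenvalue. The next lemma shows that these rare regions do little harm. It is proved in Appendices \ref{app:sampling} and \ref{app:green}. We write $\jb x=1+|x|$.

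\begin{lemma}\label{lem:green}
If $q$ exceeds a sufficiently large constant, there are random variables $\Gamma_l$, $l\in\mathbb Z$, with $\|\Gamma_l\|_{16}\leq C$ and
\be
|\partial_x^i\partial_y^jG(x,y)|\leq\Gamma_l\,\jb{x-l}^{-2}\qquad\text{for }|y-l|\leq1\text{ and }i,j\leq3 .
\ee
\end{lemma}

This fixes $c_0$. We also need a local bound on $\nu$. Let $b_l$ be the translates of a fixed nonnegative bump, equal to one on $[l-1,l+1]$ and supported in $(l-2,l+2)$. Put
\be\label{Xi}
\Xi_l=q\sum_{n\in\mathbb Z}\jb n^{-3}\Big|\int b_l\,e^{i\pi nx/2}\,d\nu\Big| .
\ee
The homogeneous $H^{1/2}$ seminorm is scale invariant. So \eqref{moments} bounds the $L^p$ norm of the $n$th integral by $C_p\jb n/q$, and $\|\Xi_l\|_p\leq C_p$ for all $p$. Any $F$ supported in $[l-1,l+1]$, even a random one, can be expanded in a Fourier series of period four. This gives $|\int F\,d\nu|\leq C\,\Xi_l\|F\|_{C^3}/q$.

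Let $\Phi_l$ be the $C^3$ norm of $\phi$ on $[l-1,l+1]$. The Sobolev inequality and \eqref{ubounds} give
\be\label{Phisum}
\sum_l\Phi_l^2\leq C\|\phi\|^2_{H^4(dx)}\leq C\sigma^2 .
\ee
Inserting a partition of unity in \eqref{corrector}, we find
\be\label{vbound}
|v|+|v'|\leq CU_k/q\quad\text{on }[k-2,k+2],\qquad U_k=\sum_l\jb{k-l}^{-2}\,\Gamma_l\,\Xi_l\,\Phi_l .
\ee
The inequalities of Minkowski, H\"older and Young show that $\sum_k\|U_k\|_8^2\leq C\sigma^2$.

We can now verify \eqref{shift}. Let $F=\partial_xf$. Since $\chi_1=1$ on its support, $\cD Z(f)=\int F(\phi+v)\,d\mu$. The function $F$ lives in $[-1/2,1/2]$. So $F=F_0+F_1$, where $F_0$ satisfies \eqref{reproduce} and $\|F_1\|_{L^\infty}$ is negligible. It follows that
\be
\Big|\cD Z(f)-\int F\phi\,dx\Big|\leq C\|F_1\|_{L^\infty}\sum_k(\Phi_k+U_k)(1+\Xi_k).
\ee
The sum has $L^2$ norm at most $C\sum_k\Phi_k\leq CT^{1/2}\sigma$. Together with \eqref{phiprops}, this proves \eqref{shift}.

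It remains to bound $\dv\cD_1$. Write $W_i=(av)(x_i)$. Two integrations by parts give the standard identity
\be\label{bochner}
\E(\dv\cD_1)^2=\E\bigg[\sum_{i,j}\partial_iW_j\,\partial_jW_i+\sum_{i\neq j}\frac{(W_i-W_j)^2}{(x_i-x_j)^2}+\frac L{T^2}\sum_iV''(E_i)W_i^2\bigg].
\ee
There is no singularity at $x_i=x_j$, because the $W_i$ are values of one smooth function. The advantage of \eqref{bochner} is that we can bound it term by term, without knowing that distant parts of the spectrum decorrelate.

Differentiating \eqref{corrector}, including the operator $\cA^{-1}$, gives
\be\label{dW}
\partial_jW_i=\delta_{ij}\,(av)'(x_i)-a(x_i)\,\partial_y\big[G(x_i,y)\,a(y)\,(\phi+v)(y)\big]_{y=x_j}.
\ee
For $|x_j-k|\leq1$ the second term is at most $Cq^{-2}\Gamma_k(\Phi_k+U_k)\jb{x_i-k}^{-2}$. It vanishes unless both eigenvalues lie in $J$.

In the middle sum of \eqref{bochner}, we bound pairs with $|x_i-x_j|\leq1$ using $(av)'$. For the other pairs we use $(W_i-W_j)^2\leq2W_i^2+2W_j^2$. Eigenvalues outside $J$ are at distance at least $cT$ from $\supp a$. When $W_i\neq0$, they therefore add at most $CL/T^2\leq Cq$ to $\sum_j(x_i-x_j)^{-2}$.

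Let $N_k$ count the eigenvalues in $J$ with $|x_i-k|\leq1$. Its mean and variance are $O(q)$, so the concentration bound of \cite{BD} gives $\|N_k\|_4\leq Cq$. By \eqref{vbound} and \eqref{dW}, the bracket in \eqref{bochner} is at most
\be
\frac C{q^4}\sum_k\Big[U_k^2+\Gamma_k^2(\Phi_k+U_k)^2\Big]\,N_k\Big(q+\sum_l\jb{k-l}^{-2}N_l\Big).
\ee
We apply H\"older's inequality with $\Gamma_k,U_k$ in $L^8$ and $N_k,N_l$ in $L^4$. With \eqref{Phisum} this gives
\be
\|\dv\cD_1\|_2\leq C\sigma/q=C\,\frac TL\,\sigma .
\ee
Together with \eqref{Rdef} and \eqref{R0}, this proves Proposition \ref{prop:ibp}.

\section{Breakdown before the plateau}\label{sec:fail}

We now prove Theorem \ref{thm:fail}. When $T$ is a fixed fraction of $L$, the Gaussian density of states smeared over a width $1/T$ is negative on a fixed fraction of the window. The true density is never negative. The two theories must then differ by an extensive amount, which is impossible if every single-time prediction is accurate.

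Let $N=\lfloor\tau L\rfloor$. For $0\leq n\leq N$, let $y_n\in\R^2$ be the data \eqref{noise} at time $n$. Subtract from $y_n$ its disk-and-cylinder prediction given $y_0,\dots,y_{n-1}$. Multiply by the inverse square root of the predicted covariance, and call the result $z_n$. The map $y\mapsto z$ is affine, triangular and invertible. In the Gaussian theory the $z_n$ are independent standard normal vectors.

In the true theory, let $d_n^2$ be the average squared Wasserstein-2 distance between the standard normal law and the law of $z_n$ given the earlier data. The first bound in \eqref{moments} gives $\E|z_n|^2\leq C$, so $d_n^2\leq C$. Coupling the conditional laws optimally one after another, as in \cite{Talagrand}, produces a standard normal vector $z'$ with
\be\label{coupling}
\E|z-z'|^2=\sum_{n=0}^Nd_n^2 .
\ee
Let $y'$ be the corresponding Gaussian data.

To bound \eqref{coupling} from below we use the Fej\'er kernel
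\be
F(E)=\bigg(\frac{\sin((N+1)E/2)}{(N+1)\sin(E/2)}\bigg)^2 .
\ee
It is a nonnegative trigonometric polynomial of degree $N$, with Fourier coefficients at most $1/(N+1)$. Let $I'$ be a closed interval on which $\chi>0$. For $s\in I'$, let $\ell_s(y)$ be the linear combination of the data that equals $Z(\chi F(\cdot-s))$ plus noise. The noise has variance $O(1/N)$. So in the true theory, the negative part of $\ell_s(y)$ has $L^2$ norm $O(N^{-1/2})$.

In the Gaussian theory, $\ell_s(y')$ has mean at most $C/\tau$. Its variance is bounded below by a positive constant. Indeed $F\geq1/2$ for $|E|\leq1/N$ and $F\leq C/(NE)^2$ for $|E|\leq2$, so the $H^{1/2}$ norm of $\chi F(\cdot-s)$ is bounded below. The negative part of $\ell_s(y')$ therefore has $L^2$ norm bounded below. Taking the negative part is a contraction, so for large $L$
\be\label{lower}
\E\int_{I'}|\ell_s(y)-\ell_s(y')|^2\,ds\geq c(\tau)>0 .
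\ee

Write $\ell_s(y)-\ell_s(y')=k_s\cdot(z-z')$. For $b\in L^2(I')$, the quantity $|\int b(s)k_s\,ds|^2$ is the Gaussian variance of $\int b(s)\ell_s\,ds$. The function $F*b$ has degree at most $N$, and its $L^2$ norm over a period is at most $C\|b\|_{L^2}/N$. So this variance is at most $C\|b\|^2_{L^2}/N$. By duality,
\be
\int_{I'}|k_s\cdot(z-z')|^2\,ds\leq\frac CN\,|z-z'|^2 .
\ee
With \eqref{coupling} and \eqref{lower}, this gives $\sum_nd_n^2\geq c_1N$ for some $c_1(\tau)>0$. Each term is bounded, so $d_n^2\geq c_1/4$ for some $n\geq c_2N$, where $c_2(\tau)>0$.

It remains to turn this into a statement about correlators. Consider the states fixing the times $0,\dots,n-1$. Choose two probes at time $n$ whose phases differ by $\pi/2$ and which diagonalize $\Sigma$. Up to an orthogonal transformation, the components of $z_n$ are $(\zeta_j+\Delta\xi_j)/\sqrt{\sigma_j^2+\Delta^2}$, with new independent noise $\xi_j$. Adding the same noise to both sides of a coupling does not increase its cost. Hence the conditional law of $(\zeta_1/\sigma_1,\zeta_2/\sigma_2)$ also has average squared distance at least $c_1/4$ from the standard normal law.

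Suppose no $r_0$ and $c$ as in the theorem exist. Then along some sequence $L\to\infty$, every conditional moment of this pair converges in $L^1$ to its Gaussian value. The Gaussian is determined by its moments, so the Wasserstein distance tends to zero in probability. Its square is uniformly integrable by \eqref{zetamoments}, so its mean square also tends to zero. This contradiction proves Theorem \ref{thm:fail}.

\section{Discussion}

For the correlators we have studied, the effective description of \cite{SSY} is controlled by one parameter. It is $q\sim T_{plateau}/T$, the number of levels in the smallest energy interval that the state and the probes resolve. The number of fixed times and the precision with which they are fixed do not enter, as long as both are powers of $e^S$. The bound is on the sum of all corrections, perturbative and nonperturbative, and needs no assumption about high moments of $Y$.

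The averaged spectral form factor gives no sign of the breakdown in Theorem \ref{thm:fail}. For GUE statistics the cylinder describes the ramp up to $T_{plateau}$. Conditioning is a more sensitive test, because it uses many boundaries at once.

\subsection{Some open questions}

\begin{itemize}
\item Our theorems concern the finite matrix integral \eqref{model}. We have not treated a nonperturbative completion of the double-scaled JT model. The vector field $\cD$ moves only eigenvalues near the window, which suggests that the proof would extend given suitable kernel estimates.
\item SSY test the approximation mainly on the norm of the state. We have bounded normalized correlators and make no claim about the norm. Errors that are small for each mode may accumulate in it.
\item At times much earlier than $T_{max}$ we have only the absolute bound \eqref{factor}, and not the relative bound \eqref{main}. We also do not claim that the rate $t/L$ is optimal.
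\item We used free fermions, so we have not covered theories with time reversal symmetry. The correction \eqref{corrector} can be defined for any Dyson index. Does Theorem \ref{thm:main} hold there too?
\end{itemize}

\appendix

\section{The subtracted probe contains no early times}\label{app:early}

Here we prove Lemma \ref{lem:early}. All unlabeled norms are $H^{1/2}$ norms. Write $u=\chi\omega$, where $\omega$ is a finite sum of exponentials. Its frequencies, and the sum of the moduli of its coefficients, are bounded by a power of $L$.

Let $\mathcal M$ be the set of $m\in C_c^\infty(-1,1)$ that are constant near zero. This set is closed under products, complex conjugation and differentiation. For $m\in\mathcal M$, let $M$ be the operator that multiplies $e^{isE}$ by $m(s/t)$. Consider the statement
\be
P(b):\qquad \|\chi M\omega\|=O(L^b)\quad\text{for every }m\in\mathcal M .
\ee
It holds for some $b$. We will show that $P(b)$ implies $P(b-\delta/4)$.

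First we commute $M$ with the window. Set $\kappa=\chi^{(k)}/(\chi+\varepsilon)$, so that $\chi^{(k)}=\kappa\chi+\varepsilon\kappa$. By \eqref{window}, $\|\kappa\|_{C^1}\leq C\varepsilon^{-2\gamma}$. Multiplication by $\kappa$ has norm at most $C\|\kappa\|_{C^1}$ on $H^{1/2}$. Choose $\varepsilon$ to be a sufficiently large negative power of $L$, and then choose $\gamma$ small. Then $P(b)$ gives $\|\chi^{(k)}M\omega\|=O(L^{b+\delta/2})$ for every $m\in\mathcal M$.

Let $M^{(k)}$ be the operator associated with $m^{(k)}$. Taylor expansion of $m$ gives
\be
M(\chi\omega)=\sum_{k<k_0}\frac{(-i)^k}{k!\,t^k}\,\chi^{(k)}M^{(k)}\omega+O(t^{-k_0}L^C)
\ee
in $H^{1/2}$, with the exponent $C$ independent of $k_0$. Since $t\geq L^\delta$, we obtain
\be\label{commute}
\|Mu-\chi M\omega\|=O(L^{b-\delta/2}),\qquad \|Mu\|=O(L^b)\qquad(m\in\mathcal M).
\ee

Next choose $m_1\in\mathcal M$ equal to one near $\{0\}\cup\supp m$. The operator $M$ commutes with the first term of \eqref{cylramp}. Both $M\Theta$ and $\Theta M$ equal $m(0)\Theta$ up to negligible errors. So, up to errors $O(L^{2b-\delta/2})$,
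\begin{align}
\cyl(\chi M\omega,\chi M\omega)&\approx\cyl(Mu,Mu)\approx\cyl(M^*Mu,M_1u)\nonumber\\
&\approx\cyl(\chi M^*M\omega,M_1u)\approx\cyl(\chi M^*M\omega,u).
\end{align}
The first and third steps use \eqref{commute}. The last uses that $\chi M^*M\omega$ lives where $m_1(s/t)=1$, and that $\Theta(1-M_1)$ is negligible.

The final expression is nonpositive. The operator $M$ kills the probe term in $\omega$, whose frequencies are $\pm t$. Make the unitary change of basis from cosines and sines to $e^{\pm iT_nE}/\sqrt2$. Then \eqref{regress} gives
\be
\cyl(\chi M^*M\omega,u)=-\Delta^2\sum_{n,\pm}|m(\pm T_n/t)|^2\,|c_{n,\pm}|^2\leq0 .
\ee
Since $\cyl$ is comparable to the squared norm on functions supported in $I$, this proves $P(b-\delta/4)$.

Thus $P(b)$ holds for all $b$, and $\|Mu\|$ is negligible by \eqref{commute}. Taking $m=1$ on $[-1/2,1/2]$ proves the lemma.

\section{Sampling on the eigenvalues}\label{app:sampling}

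Random sets with large holes do not satisfy a uniform sampling inequality \cite{BG}. We prove a weighted one, whose random constant has bounded moments. We work in the coordinate $x=TE$.

\begin{lemma}\label{lem:sampling}
Fix $p>2$. If $q$ exceeds a constant depending on $p$, there are random variables $\Lambda_l\geq1$ with $\|\Lambda_l\|_p\leq C_p$ such that
\be\label{sampling}
\int|g(x)|^2\jb{x-l}^{-1/2}\,dx\leq\Lambda_l\int|g|^2\,d\mu
\ee
for all $g\in L^2$ with $\hat g$ supported in $[-2,2]$.
\end{lemma}

\begin{proof}
\emph{Step 1: sparse stretches are rare.} Let $\lambda=1/\max a$, which is at least $cq$. For a bounded set $\mathcal S$, we use $\E\prod_i(1-F(x_i))=\det(1-FK)\leq e^{-{\rm Tr}\,FK}$ with $F=(1-e^{-\lambda a})1_{\mathcal S}$. We have $1-e^{-\lambda a}\geq(1-1/e)\lambda a$. By \eqref{friedel}, $a$ times the mean density is at least $(1-C/L)\chi_1$. Hence $\E e^{-\lambda\mu(\mathcal S)}\leq e^{-\lambda|\mathcal S|/2}$, and
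\be\label{chernoff}
\mathbb P\big[\mu(\mathcal S)\leq|\mathcal S|/4\big]\leq e^{-\lambda|\mathcal S|/4}.
\ee

Divide the line into cells $\mathcal C_j=[jh,(j+1)h)$ with $h=1/100$. Call a cell good if $\mu(\mathcal C_j)\geq h/4$. Let $d_j$ be the least $d\geq5$ such that at least $2d$ of the $4d$ cells $\mathcal C_{j-2d},\dots,\mathcal C_{j+2d-1}$ are good. Applying \eqref{chernoff} to each union of $2d$ of these cells gives
\be
\mathbb P[d_j>d]\leq2^{4d}e^{-\lambda hd/2}\qquad(d\geq5).
\ee
For large $q$, the variables $e^{12d_j}$ therefore have uniformly bounded $p$th moments. Since $p>2$, summing over $j$ shows that the same is true of
\be
\Lambda'_l=\sup_je^{12d_j}\jb{jh-l}^{-1/2}.
\ee

\emph{Step 2: a pointwise bound.} Let $H\in L^2$ be nonzero, with $\hat H$ supported in $[-3,3]$, and fix $x$. Let $y_*$ maximize $|H(y)|/\jb{y-x}$, and normalize $|H(y_*)|=1$. Then $|H(y)|\leq\jb{y-y_*}$ on the real line. The Phragm\'en--Lindel\"of principle, applied to $H(z)/(z-y_*\pm i)$ in the two half-planes, gives
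\be
|H(z)|\leq\sqrt2\,(1+|z-y_*|)\,e^{3|{\rm Im}\,z|}\leq2e^{4|z-y_*|}.
\ee

Suppose $y_*\in\mathcal C_j$, and put $d=d_j$. Among the good cells in the definition of $d_j$, choose $d$ of which no two are adjacent. In each, choose a point $y_k$ with $|H(y_k)|^2\leq(4/h)\int|H|^2d\mu$. These points are separated by at least $h$, and they lie within $r=3dh$ of $y_*$.

Let $\mathcal P$ be the polynomial of degree less than $d$ that interpolates $H$ at these points. Hermite's remainder formula on the circle $|z-y_*|=3r$ gives
\be
|H(y_*)-\mathcal P(y_*)|\leq2e^{12r}2^{-d}=2\,(e^{0.36}/2)^d\leq\tfrac12 .
\ee
The moduli of the Lagrange basis polynomials at $y_*$ sum to at most
\be
\sum_{k=1}^d\frac{(r/h)^{d-1}}{(k-1)!\,(d-k)!}=\frac{(6d)^{d-1}}{(d-1)!}\leq e^{6d}.
\ee
So $\frac12\leq e^{6d}\max_k|H(y_k)|$, that is, $|H(y_*)|^2\leq(16/h)e^{12d_j}\int|H|^2d\mu$.

By the choice of $y_*$, $|H(x)|\leq|H(y_*)|/\jb{y_*-x}$. Also $\jb{jh-l}\leq2\jb{y_*-x}\jb{x-l}$. Therefore
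\be\label{pointwise}
|H(x)|^2\leq C\Lambda'_l\,\jb{x-l}^{1/2}\int|H|^2\,d\mu .
\ee

\emph{Step 3: integration.} Apply \eqref{pointwise} to $H(y)=g(y)\sin(y-x)/(y-x)$. Divide by $\jb{x-l}^{1/2}$ and integrate over $x$. This gives \eqref{sampling} with $\Lambda_l=C\Lambda'_l$.
\end{proof}

\section{Decay of the Green function}\label{app:green}

Here we prove Lemma \ref{lem:green}. We use a polynomial version of the weighted estimates of Combes--Thomas and Agmon \cite{CT,Agmon}. Translate so that $l=0$, and apply Lemma \ref{lem:sampling} with $p=96$.

By \eqref{Xi}, $\mu([k-1,k+1])\leq C(1+\Xi_k)$. We may therefore enlarge $\Lambda=\Lambda_0$, keeping $\|\Lambda\|_{96}\leq C$, so that $\mu([k-1,k+1])\leq\Lambda\jb k^{1/2}$ for all $k$. The kernel of $\cA-1$ is $Q(x,x')=\int\eta(x-s)\eta(s-x')\,d\nu(s)$, and it obeys
\be\label{Qbound}
|Q(x,x')|\leq C_n\Lambda\,\jb x^{1/2}\jb{x-x'}^{-n}\qquad\text{for every }n .
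\ee

For $\psi\in L^2$ write $\psi=\eta(\eta\psi)+(1-\eta^2)\psi$. Convolution with $\eta$ is bounded on $L^2(\jb x^{-1/2}dx)$, and $\|(1-\eta^2)\psi\|^2_{L^2}\leq\jb{\psi,(1-\eta^2)\psi}$. Applying \eqref{sampling} to $\eta\psi$ gives
\be\label{coercive}
\int|\psi|^2\jb x^{-1/2}\,dx\leq C\Lambda\,\jb{\psi,\cA\psi}.
\ee

Now let $\psi=\cA^{-1}\partial_y^j\eta_y$, with $|y|\leq1$ and $j\leq3$. This is a Schwartz function, because $\nu$ has compact support. Define $n_b=\|\jb x^b\psi\|_{L^2}$. Since $\cA\psi$ decays rapidly, \eqref{coercive} gives $n_{-1/4}^2\leq C\Lambda\,n_{-1/4}$. So $n_{-1/4}\leq C\Lambda$.

For the weight $m(x)=\jb x^b$ we have the identity
\be
\jb{m\psi,\cA\,m\psi}=\jb{m^2\psi,\cA\psi}-\frac12\iint Q(x,x')\big(m(x)-m(x')\big)^2\psi(x)\psi(x')\,dx\,dx' .
\ee
The first term is at most $Cn_{b-3/4}$. For the second we use $|m(x)-m(x')|\leq C\jb x^{b-1}\jb{x-x'}^{|b-1|+1}$. With \eqref{Qbound} and Schur's test, this bounds it by $C\Lambda\,n_{b-3/4}^2$. Applying \eqref{coercive} to $m\psi$, we find
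\be
1+n_{b-1/4}\leq C\Lambda\,(1+n_{b-3/4}).
\ee

Each step gains half a power of decay. Taking $b=\frac12,1,\dots,\frac52$ gives $n_2\leq n_{9/4}\leq C\Lambda^6$. Finally,
\be
|\partial_x^i\partial_y^jG(x,y)|=|\jb{\partial_x^i\eta_x,\psi}|\leq C\jb x^{-2}n_2 .
\ee
This proves the lemma with $\Gamma_l=C\Lambda_l^6$.

\end{document}
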